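\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\title{Locally Finite Commensurated Subgroups,\\ 4-Manifolds and 2-Knot Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\addvspace{12pt}\noindent{\bf Proof:}}{
$\Box$\par\addvspace{12pt}}
\newcounter{examplenum}
\newenvironment{example}{\addvspace{12pt}\refstepcounter{examplenum}
\noindent{\bf Example \arabic{examplenum}.}}{\par\addvspace{12pt}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\maketitle

\begin{abstract}
A group is {\it locally finite} if its finitely generated subgroups are finite. We prove that a closed 4-manifold has positive Euler characteristic whenever its fundamental group contains an infinite, locally finite, commensurated subgroup. In particular, no 2-knot group has an infinite locally finite normal subgroup. This settles a problem of J. Hillman. It follows that the Hirsch--Plotkin radical of a 2-knot group is nilpotent. It also follows that if a 2-knot group has an infinite solvable normal subgroup, then its commutator subgroup is finite, or the knot manifold is aspherical, or the radical is torsion-free abelian of rank one.
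\end{abstract}

\section{Introduction}

A {\it 2-knot} is a locally flat embedding $K$ of $S^2$ in $S^4$, and its {\it group} is the fundamental group of the complement. In the 1960's, M. Kervaire \cite{K} characterized the groups of knotted $n$-spheres for $n\geq 3$. The case $n=2$ is more restrictive. Surgery on $K$ produces a closed orientable 4-manifold $M(K)$ with the same fundamental group as the complement and with Euler characteristic $0$. J.-C. Hausmann and S. Weinberger \cite{HW} showed that the fundamental group of a closed 4-manifold constrains its Euler characteristic. The standard reference for 4-manifolds of Euler characteristic $0$ is J. Hillman's book \cite{H1}.

Suppose $M$ is a closed orientable 4-manifold with fundamental group $G$. By Poincar\'e duality, $\pi_2(M)\cong H^2(M;\Z G)$, and this group contains $H^2(G;\Z G)$, the first cohomology of $G$ at infinity. Following Hillman, we call $M$ {\it strongly minimal} if $H^2(G;\Z G)=H^2(M;\Z G)$. Equivalently, the intersection pairing of the universal cover is zero. We write $\beta_i^{(2)}$ for $L^2$-Betti numbers.

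\begin{theorem}\label{EH}
{\bf (B. Eckmann \cite{E}, J. Hillman \cite{H1})} Suppose $M$ is a closed orientable 4-manifold whose fundamental group $G$ is infinite and has $\beta_1^{(2)}(G)=0$. Then $\chi(M)\geq 0$, and if $\chi(M)=0$ then $M$ is strongly minimal.
\end{theorem}

This applies when $G$ has an infinite amenable normal subgroup. A sufficiently large torsion-free abelian normal subgroup makes $H^2(G;\Z G)$ vanish, and then a manifold with $\chi(M)=0$ is aspherical. Infinite locally finite normal subgroups have been an obstacle to this line of argument.

In \S 15.7 of \cite{H1}, Hillman considers the problem of whether a 2-knot group can have such a subgroup. He notes that no example is known, and expects that there is none with 1-ended quotient. A negative answer is stated in \cite{H2}. The argument there rests on the assertion that a locally finite normal subgroup of a group $G$ acts trivially on every $H^j(G;\Z G)$, and this is not true in general (see example \ref{action}). In the later paper \cite{H3} (lemma 13), an infinite elementary abelian normal subgroup remains as an unresolved possibility.

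A subgroup $T$ of $G$ is {\it commensurated} if $T\cap gTg^{-1}$ has finite index in $T$ for every $g\in G$. Normal subgroups are the basic examples. We solve Hillman's problem in this generality.

\begin{theorem}\label{Main}
{\bf (Main Theorem)} If the fundamental group of a closed connected 4-manifold $M$ has an infinite, locally finite, commensurated subgroup, then $\chi(M)>0$. In particular, every locally finite normal subgroup of a 2-knot group is finite.
\end{theorem}

Finite normal subgroups do occur. For instance, the group of the 2-twist spin of the trefoil has commutator subgroup of order $3$. On the way to theorem \ref{Main} we give a proof of the following result, which is the one stated in \cite{H2}.

\begin{theorem}\label{Normal}
If $M$ is a closed, orientable, strongly minimal 4-manifold and $\pi_1(M)$ has one end, then $\pi_1(M)$ has no non-trivial locally finite normal subgroup.
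\end{theorem}

The {\it Hirsch--Plotkin radical} $\sqrt G$ is the largest locally nilpotent normal subgroup of $G$.

\begin{corollary}\label{Knots}
Suppose $K$ is a 2-knot with group $G$. Then $\sqrt G$ is nilpotent. If $G$ has an infinite normal subgroup which is virtually solvable, locally nilpotent, or elementary amenable of finite Hirsch length, then one of the following holds:
\begin{enumerate}
\item the commutator subgroup $G'$ is finite;
\item $M(K)$ is aspherical;
\item $\sqrt G$ is torsion-free abelian of rank one.
\end{enumerate}
\end{corollary}

The idea of the proof is to collapse the cellular chain complex of the universal cover along cosets of finite subgroups of $T$. Cohomology classes of $G$ with group ring coefficients all come from the collapsed complex. On the other hand, the collapse annihilates the duality map modulo a prime $p$. For a strongly minimal manifold these two facts make $\F_p$ a retract of the collapsed complex, and this bounds the rank of elementary abelian $p$-subgroups. The structure theory of locally finite groups then reduces the problem to a variant of Hillman's argument for finite normal subgroups.

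Hillman also expects in \cite{H1} that $H^2(G;\Z G)=0$ for every finitely presented group $G$ having an infinite locally finite normal subgroup with 1-ended quotient. We do not prove this, and our argument does not need it.

\section{Locally Finite Preliminaries}

If $\sigma$ is a set of primes and $T$ is locally finite, then $O_{\sigma'}(T)$ denotes the largest normal subgroup of $T$ having no element whose order is in $\sigma$. It is characteristic in $T$. For $\sigma=\{p\}$ we write $O_{p'}(T)$.

A group is {\it \v Cernikov} if it has a subgroup of finite index which is a direct sum of finitely many Pr\"ufer groups. That subgroup is the smallest subgroup of finite index, and we call it the {\it divisible part}. The class of \v Cernikov groups is closed under subgroups, quotients and extensions.

\begin{theorem}\label{BK}
{\bf (V. V. Belyaev, M. I. Kargapolov)} If $T$ is a locally finite group with no infinite elementary abelian subgroup, then $T/O_{p'}(T)$ is \v Cernikov for every prime $p$.
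\end{theorem}

This combines three results, which can be found in \cite{D} (see also chapter 3 of \cite{KW}). The hypothesis implies that $T$ satisfies the minimal condition on $p$-subgroups for every $p$. By Belyaev's theorem \cite{Be}, such a locally finite group has a locally solvable subgroup of finite index. By Kargapolov's theorem, a periodic locally solvable group with the minimal condition on $p$-subgroups is \v Cernikov modulo $O_{p'}$.

\begin{lemma}\label{reduce}
Suppose $T$ is an infinite, locally finite, commensurated subgroup of a finitely generated group $G$. If $T$ has no infinite elementary abelian subgroup, then $T$ contains an infinite normal subgroup of $G$.
\end{lemma}

\begin{proof}
For each $s$ in a finite generating set of $G$, let $L_s=T\cap sTs^{-1}$. Choose subgroups $N_s$ and $N_s'$ of $L_s$ which are normal of finite index in $T$ and in $sTs^{-1}$ respectively. Let $\sigma$ be the finite set of primes dividing one of these indices.

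If $N$ is normal of finite index in a locally finite group $H$, and all prime divisors of the index lie in $\sigma$, then $O_{\sigma'}(N)=O_{\sigma'}(H)$. Hence
$$O_{\sigma'}(T)=O_{\sigma'}(N_s)=O_{\sigma'}(L_s)=O_{\sigma'}(N_s')=O_{\sigma'}(sTs^{-1}).$$
So $O_{\sigma'}(T)$ is normal in $G$, and we may assume it is finite.

As $O_{\sigma'}(T)=\bigcap_{p\in\sigma}O_{p'}(T)$, theorem \ref{BK} now shows that $T$ is \v Cernikov. The groups $T$, $L_s$ and $sTs^{-1}$ have the same divisible part. This subgroup is infinite and normal in $G$.
\end{proof}

\begin{lemma}\label{oneend}
If a finitely generated group $G$ has an infinite amenable commensurated subgroup $T$, then $\beta_1^{(2)}(G)=0$ and $G$ has one or two ends. If $T$ is locally finite, then $G$ has one end.
\end{lemma}

\begin{proof}
Infinite amenable groups have vanishing $L^2$-Betti numbers \cite{CG}. By theorem 5.6 of \cite{PT}, if $T\cap gTg^{-1}$ is infinite for all $g\in G$, then $\beta_1^{(2)}(G)\leq\beta_1^{(2)}(T)$. So $\beta_1^{(2)}(G)=0$. A group with infinitely many ends has positive first $L^2$-Betti number. A 2-ended group is virtually cyclic, and so has no infinite locally finite subgroup.
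\end{proof}

The next example concerns the assertion from \cite{H2} mentioned in the introduction. It is not used later.

\begin{example}\label{action}
Let $T$ be the semidirect product of an elementary abelian 3-group with basis $a_1,a_2,\ldots$ and a group $\langle\tau\rangle$ of order $2$ acting by inversion. Let $T_m=\langle\tau,a_1,\ldots,a_m\rangle$ and $B=\bigcup_{m\geq 0}T_ma_{m+1}$. Each left translate of $B$ differs from $B$ in a finite set, so $t\mapsto 1_{tB}-1_B$ defines a class in $H^1(T;\Z T)$. The right action of $\tau$ takes this to the class defined by $B\tau=\bigcup_{m\geq 0}T_ma_{m+1}^{-1}$. The function $1_B-1_{B\tau}$ takes each of the values $\pm1$ infinitely often. It is not constant off a finite set, so the two classes are different.
\end{example}

\section{Duality Preliminaries}

We use \cite{Br} for group cohomology and \cite{L} for $L^2$-Betti numbers. A closed manifold has the homotopy type of a finite complex. In this section and the next, $M$ is a finite complex homotopy equivalent to a closed connected orientable 4-manifold. (Any finite orientable 4-dimensional Poincar\'e complex would do.) Let $d$ be the dimension of this complex, $G$ its fundamental group and $X$ its universal cover.

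Let $R$ be $\Z$, the localization $\Z_{(p)}$ or the field $\F_p$, and let $\Lambda=RG$. Write $\lambda\mapsto\bar\lambda$ for the $R$-linear involution of $\Lambda$ extending $g\mapsto g^{-1}$. For a left $\Lambda$-module $L$, we make $L^*=\Hom_\Lambda(L,\Lambda)$ a left module by $(\lambda\psi)(x)=\psi(x)\bar\lambda$. If $F$ is a finite subgroup of $G$, let $N_F\in\Lambda$ be the sum of its elements. Since $F$ acts freely on $G$,
\begin{equation}\label{norm}
\Lambda^F=N_F\Lambda\qquad\hbox{and}\qquad H^i(F;\Lambda)=0\ \hbox{ for } i>0.
\end{equation}

Let $C=C_*(X;R)$ be the cellular chain complex. Each $C_i$ is a free $\Lambda$-module with a finite basis $\mathcal B_i$. Poincar\'e duality is a chain homotopy equivalence $D:C^*\to C$ of complexes of $\Lambda$-modules, where $C_i^*$ is placed in degree $4-i$. It induces isomorphisms $H^i(M;V)\cong H_{4-i}(M;V)$ which are natural in the coefficient module $V$. If $\{e^*\}$ is the basis dual to $\mathcal B_i$, then for $\psi\in C_i^*$,
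\begin{equation}\label{dual}
D(\psi)=\sum_{e\in\mathcal B_i}\overline{\psi(e)}\,D(e^*).
\end{equation}

As $X$ is simply connected, $H^i(G;V)\to H^i(M;V)$ is bijective for $i\leq1$, and there is an exact sequence
\begin{equation}\label{hopf}
0\to H^2(G;V)\to H^2(M;V)\to\Hom_{\Z G}(H_2(X;\Z),V).
\end{equation}

For the reader's convenience we recall the proof of theorem \ref{EH}. By duality, $\chi(M)=2\beta_0^{(2)}(G)-2\beta_1^{(2)}(G)+\beta_2^{(2)}(X)=\beta_2^{(2)}(X)\geq0$. If this number is $0$, then each 2-cycle of $X$ is an $\ell^2$-limit of boundaries. A cocycle $C_2\to\Z G$ extends to a bounded operator on $\ell^2$-chains which vanishes on boundaries. So it vanishes on cycles, and the last map of (\ref{hopf}) is zero for $V=\Z G$.

\begin{lemma}\label{basic}
i) If $M$ is strongly minimal, then $H^i(G;\Lambda)\to H^i(M;\Lambda)$ is bijective for $i\leq2$.

ii) If $G$ has one end, then $H_i(X;R)=0$ for $i\ne0,2$, and $H_2(X;\Z)$ is torsion-free.
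\end{lemma}

\begin{proof}
We have $H^2(M;\Lambda)\cong H_2(X;R)=H_2(X;\Z)\otimes R$. So $H^2(M;\Lambda)$ is spanned over $R$ by the image of $H^2(M;\Z G)$. When $M$ is strongly minimal, this image comes from $H^2(G;\Lambda)$. This proves i).

If $G$ has one end, then $H_3(X;R)\cong H^1(G;\Lambda)=0$ and $H_4(X;R)\cong H^0(G;\Lambda)=0$. The higher homology vanishes by duality. Finally, $H_3(X;\F_p)=0$ implies that $H_2(X;\Z)$ has no $p$-torsion.
\end{proof}

\section{Coset Complexes}

Suppose $F_0,\ldots,F_d$ are finite subgroups of $G$. Let
$$C_i'=\bigoplus_{e\in\mathcal B_i}R[G/F_i]\,e,$$
and let $f:C_i\to C_i'$ be the projection. If the boundary maps of $C$ descend to the modules $C_i'$, we call $C'$ a {\it coset complex} of $C$. The augmentation $\epsilon:C\to R$ then descends to an augmentation $\epsilon':C'\to R$.

\begin{lemma}\label{collapse}
Suppose $T$ is a locally finite commensurated subgroup of $G$ and $\Sigma$ is a finite set of chains in $C$. There is a subgroup $T^\circ$ of finite index in $T$ with the following property. For each finite subgroup $F$ of $T^\circ$ there is a coset complex $f:C\to C'$ such that $F$ fixes every element of $f(\Sigma)$. If $T$ is normal, we may take $T^\circ=T$.
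\end{lemma}

\begin{proof}
Choose a finite set $W\subset G$ containing $1$, such that each element of $\Sigma$, and the boundary of each basis element, is an $R$-linear combination of chains $we$ with $w\in W$ and $e$ a basis element. Let $W^j$ be the set of products of $j$ elements of $W$, and let
$$T^\circ=\bigcap_{u\in W^{d+1}}uTu^{-1}.$$
This has finite index in $T$, and equals $T$ when $T$ is normal. Given $F$, define
$$F_i=\langle u^{-1}Fu: u\in W^{d+1-i}\rangle\qquad(0\leq i\leq d).$$
Each $F_i$ is a finitely generated subgroup of $T$, and so is finite.

For $w\in W$ and $i\geq1$ we have $w^{-1}F_iw\subset F_{i-1}$, so $F_i$ fixes the coset $wF_{i-1}$. Hence $F_i$ fixes $f(\partial e)$ for each $e\in\mathcal B_i$, and the boundary maps descend. Similarly $w^{-1}Fw\subset F_i$ for all $i$, so $F$ fixes every element of $f(\Sigma)$.
\end{proof}

We work in the derived category of $\Lambda$-modules, where chain maps inducing isomorphisms on homology are inverted. Let $E\to R$ be a free resolution over $\Lambda$, so that the cohomology of $E^*$ is $H^*(G;\Lambda)$. Let $\gamma:E^*\to C^*$ be dual to an augmentation preserving chain map $C\to E$. It induces the natural map $H^*(G;\Lambda)\to H^*(M;\Lambda)$.

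\begin{lemma}\label{factor}
For every coset complex $f:C\to C'$, the map $\gamma$ factors through $f^*:(C')^*\to C^*$ in the derived category.
\end{lemma}

\begin{proof}
Tensor products are over $R$, with the diagonal action. The augmentations give a commutative diagram
$$\begin{array}{ccccc}
E^*&\longrightarrow&(E\otimes C')^*&\longleftarrow&(C')^*\\
\|&&\downarrow&&\ \ \downarrow{\scriptstyle f^*}\\
E^*&\longrightarrow&(E\otimes C)^*&\longleftarrow&C^*.
\end{array}$$
For a finite subgroup $F$, the complex $(E\otimes R[G/F])^*$ has cohomology $H^*(F;\Lambda)$. By (\ref{norm}), the map $R[G/F]^*\to(E\otimes R[G/F])^*$ is a quasi-isomorphism. Since $C'$ is a bounded complex of finite sums of such modules, the upper left-pointing arrow is a quasi-isomorphism. So is the lower one.

The map $E\otimes C\to C$ is a chain homotopy equivalence, and its inverse followed by $E\otimes C\to E$ preserves augmentations. So the bottom row represents $\gamma$, and the top row gives the factorization.
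\end{proof}

The next lemma is the central step.

\begin{lemma}\label{retract}
Suppose $M$ is strongly minimal and $R=\F_p$. Suppose $f:C\to C'$ is a coset complex, and $P$ is a subgroup of $G$ of order $p$ which fixes $f(e)$ and $f(D(e^*))$ for every basis element $e$. Then $\F_p$ is a retract of $C'$ in the derived category.
\end{lemma}

\begin{proof}
First we show that $fDf^*=0$. For $\phi\in(C_i')^*$, formula (\ref{dual}) gives
$$fDf^*(\phi)=\sum_{e\in\mathcal B_i}\overline{\phi(f(e))}\,f(D(e^*)).$$
Since $P$ fixes $f(e)$, we have $\phi(f(e))\in N_P\Lambda$ by (\ref{norm}). So $\overline{\phi(f(e))}\in\Lambda N_P$. Since $P$ fixes $f(D(e^*))$, we have $N_Pf(D(e^*))=pf(D(e^*))=0$. Thus each term of the sum is zero. By lemma \ref{factor}, $fD\gamma=0$ in the derived category.

Let $A$ be the subcomplex of $E^*$ consisting of $E_0^*$, $E_1^*$ and the cocycles in $E_2^*$, placed in degrees $4$, $3$ and $2$. Let $\alpha:A\to C$ be the restriction of $D\gamma$. By lemma \ref{basic} i), $\alpha$ induces isomorphisms on $H_i$ for all $i\geq2$. Also $A$ has no homology below degree $2$, while $H_1(C)=0$ and $H_0(C)=\F_p$. So the mapping cone of $\alpha$ has homology only in degree $0$, and there is an exact triangle
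$$A\stackrel{\alpha}{\longrightarrow}C\stackrel{\rho}{\longrightarrow}\F_p$$
in which $\rho$ induces an isomorphism on $H_0$.

As $f\alpha=0$, there is a morphism $s:\F_p\to C'$ with $f=s\rho$. Then $\epsilon's\rho=\epsilon$. So $\epsilon's:\F_p\to\F_p$ induces an isomorphism on $H_0$, and hence is an isomorphism.
\end{proof}

We combine this with the usual localization argument for elementary abelian groups, which goes back to A. Borel (see D. Quillen \cite{Q}).

\begin{proposition}\label{rank}
If $M$ is strongly minimal and $T$ is a locally finite commensurated subgroup of $G$, then $T$ has no infinite elementary abelian subgroup.
\end{proposition}

\begin{proof}
Suppose $T$ contains an infinite elementary abelian $p$-group. Take $R=\F_p$, and apply lemma \ref{collapse} to the set $\Sigma$ of all chains $e$ and $D(e^*)$. As $T^\circ$ has finite index in $T$, it has a subgroup $P$ of order $p$. Lemmas \ref{collapse} and \ref{retract} give a coset complex $C'$, with groups $F_0,\ldots,F_d$, having $\F_p$ as a retract.

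Choose a finite elementary abelian $p$-subgroup $S$ of $T$ with $|S|>|F_i|$ for all $i$. Let
$$\zeta=\prod_{0\ne\eta\in H^1(S;\F_p)}b(\eta),$$
where $b$ is the Bockstein. The factors are non-zero elements of a polynomial subalgebra of $H^*(S;\F_p)$, so $\zeta$ is not nilpotent. Each proper subgroup of $S$ lies in the kernel of some $\eta\ne0$, so $\zeta$ restricts to zero on it.

As an $S$-module, $C_i'$ is a direct sum of modules $\F_p[S/S_0]$, where each $S_0$ has the form $S\cap gF_ig^{-1}$ and so is a proper subgroup. Cohomology of $S$ commutes with direct sums. By Shapiro's lemma, $\zeta$ annihilates $H^*(S;C_i')$. Filtering $C'$ by degree, we see that $\zeta^{d+1}$ annihilates the hypercohomology $\Ext^*_{\F_pS}(\F_p,C')$.

But $\F_p$ is a retract of $C'$, so this $H^*(S;\F_p)$-module has $H^*(S;\F_p)$ as a direct summand. Hence $\zeta^{d+1}=0$, a contradiction.
\end{proof}

The remaining proposition deals with groups of small rank. When $O$ is trivial, it is Hillman's result on finite normal subgroups \cite{H1}, and the spectral sequence argument that ends the proof is his.

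\begin{proposition}\label{finite}
Suppose $M$ is strongly minimal and $G$ has one end. Suppose $O\subset T$ are locally finite normal subgroups of $G$, the group $T/O$ is finite, and $O$ has no element of order $p$. Then $T$ has no element of order $p$.
\end{proposition}

\begin{proof}
Suppose $\tau\in T$ has order $p$. Take $R=\Z_{(p)}$, and let $V=R[G/O]$ and $Y=O\backslash X$. The orders of the finite subgroups of $O$ are units in $R$. So taking $O$-coinvariants is an exact functor on $RO$-modules, being a direct limit of exact functors. Thus
$$H_i(M;V)=H_i(Y;R)=H_i(X;R)_O.$$
By lemma \ref{basic} ii), $H_i(Y;R)=0$ for $i\ne0,2$, and multiplication by $p$ is injective on $\Pi=H_2(Y;R)$. Also $H_2(M;\Lambda)\to H_2(M;V)$ is onto. By duality, so is $H^2(M;\Lambda)\to H^2(M;V)$.

We show that $\tau$ acts trivially on $\Pi$. Choose a finite subgroup $F$ of $T$ with $FO=T$. By lemma \ref{collapse} there is a coset complex $f:C\to C'$ such that $F$ fixes $f(e)$ for all $e\in\mathcal B_2$. By lemmas \ref{basic} i) and \ref{factor}, each class in $H^2(M;\Lambda)$ is represented by a cocycle of the form $\phi f$. Its values on $\mathcal B_2$ lie in $N_F\Lambda$.

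The image of $N_F$ in $V$ is $|F\cap O|\,N_{T/O}$. Since $T/O$ is normal in $G/O$, we have $N_{T/O}V=VN_{T/O}$, and right multiplication by $\tau$ fixes each element of this set. So right multiplication by $\tau$ is an automorphism of the coefficient module $V$ which induces the identity on $H^2(M;V)$. By naturality of duality, it induces the identity on $H_2(M;V)$. That is, the group $P=\langle\tau\rangle$ of covering transformations of $Y$ acts trivially on $\Pi$.

The action of $P$ on $Y$ is free. The spectral sequence
$$H_i(P;H_j(Y;R))\Rightarrow H_{i+j}(P\backslash Y;R)$$
is concentrated in the rows $j=0$ and $j=2$, and $P\backslash Y$ has dimension $d$. Hence $H_{i+3}(P;R)\cong H_i(P;\Pi)$ for all large $i$. If $i$ is even, the left side has order $p$. The right side is the kernel of multiplication by $p$ on $\Pi$, which is zero. This is a contradiction.
\end{proof}

\section{Proof of the Main Theorem}

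We begin with theorem \ref{Normal}.

\begin{proof}
Suppose $T$ is a non-trivial locally finite normal subgroup of $G=\pi_1(M)$. Choose a prime $p$ such that $T$ has an element of order $p$, and let $O=O_{p'}(T)$. Then $O$ is normal in $G$. By proposition \ref{rank} and theorem \ref{BK}, $T/O$ is \v Cernikov.

\medskip

\noindent{\bf Case 1: $T/O$ is finite.} This contradicts proposition \ref{finite}.

\medskip

\noindent{\bf Case 2: $T/O$ is infinite.} Since $O_{p'}(T/O)$ is trivial, the divisible part of $T/O$ is a non-trivial $p$-group. Its elements of order dividing $p$ form a non-trivial finite characteristic subgroup $T_1/O$ of $T/O$. So $T_1$ is a locally finite normal subgroup of $G$ with an element of order $p$. This contradicts proposition \ref{finite}, applied to $O\subset T_1$.
\end{proof}

Now we prove theorem \ref{Main}.

\begin{proof}
Let $T$ be an infinite, locally finite, commensurated subgroup of $G=\pi_1(M)$. The intersection of $T$ with a subgroup of index $2$ has the same properties in that subgroup. So, after passing to a double cover if necessary, we may assume $M$ is orientable.

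By lemma \ref{oneend}, $G$ has one end and $\beta_1^{(2)}(G)=0$. Suppose $\chi(M)\leq0$. Theorem \ref{EH} shows that $M$ is strongly minimal. By proposition \ref{rank}, $T$ has no infinite elementary abelian subgroup. By lemma \ref{reduce}, $T$ contains an infinite normal subgroup of $G$. This contradicts theorem \ref{Normal}.

The statement about 2-knots follows, because $\chi(M(K))=0$.
\end{proof}

\section{Solvable Normal Subgroups and 2-Knots}

Once locally finite normal subgroups are excluded, Hillman's methods (\cite{H1}, \cite{H2}) apply with no hypothesis on torsion.

\begin{theorem}\label{Radical}
Suppose $M$ is a closed orientable 4-manifold with $\chi(M)=0$ and fundamental group $G$. Suppose $G$ has an infinite normal subgroup $N$ which is virtually solvable, locally nilpotent, or elementary amenable of finite Hirsch length. Then $M$ is aspherical, or $G$ is virtually $\Z$ or $\Z^2$, or $\sqrt G$ is torsion-free abelian of rank one.
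\end{theorem}

\begin{proof}
The group $N$ is amenable. By lemma \ref{oneend} and theorem \ref{EH}, $M$ is strongly minimal, and we may assume $G$ has one end. By theorem \ref{Normal}, $G$ has no non-trivial locally finite normal subgroup. Neither does $N$, since its largest such subgroup is characteristic.

By \cite{HL}, an elementary amenable group of finite Hirsch length is virtually solvable modulo a locally finite normal subgroup. So $N$ is virtually solvable or locally nilpotent, and in either case $H=\sqrt G$ is non-trivial. The torsion subgroup of $H$ is locally finite and normal in $G$, so $H$ is torsion-free.

Write $H$ as an ascending union of finitely generated nilpotent groups $H_j$, with Hirsch lengths $h_j$. If all $h_j\leq1$, then $H$ is abelian of rank one. Otherwise we may assume that all $h_j\geq2$. Each $H_j$ is a Poincar\'e duality group, so $H^i(H_j;\Z G)=0$ for $i\ne h_j$. By the $\lim^1$ sequence, $H^i(H;\Z G)=0$ for $i\leq1$. Hence
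$$H^2(G;\Z G)=H^2(H;\Z G)^{G/H}.$$

If some $h_j\geq3$, then the same sequence gives $H^2(H;\Z G)=0$. If all $h_j=2$, then $H$ is abelian, $H_1\cong\Z^2$, and $H^2(H;\Z G)=\Z[H_1\backslash G]^{H/H_1}$. This vanishes unless $H/H_1$ is finite. In that event $H\cong\Z^2$, and $H^2(H;\Z G)$ is a free $\Z[G/H]$-module of rank one. It has no non-zero invariants unless $G/H$ is finite.

So either $G$ is virtually $\Z^2$ or $H^2(G;\Z G)=0$. In the second case $\pi_2(M)=0$ by strong minimality, and $M$ is aspherical by lemma \ref{basic} ii).
\end{proof}

We finish with the proof of corollary \ref{Knots}.

\begin{proof}
If $\sqrt G$ is finite, it is nilpotent. Otherwise theorem \ref{Radical} applies to $M(K)$ with $N=\sqrt G$. If $G$ is virtually $\Z$ or $\Z^2$, then $\sqrt G$ is finitely generated and so is nilpotent. If $M(K)$ is aspherical, then the finitely generated subgroups of $\sqrt G$ are torsion-free of Hirsch length at most $4$, so $\sqrt G$ is nilpotent of class at most $4$. In the remaining case $\sqrt G$ is abelian.

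For the second statement, recall that $G/G'\cong\Z$. So if $G$ is virtually $\Z$, then $G'$ is finite. By theorem \ref{Radical}, it remains to show that $G$ is not virtually $\Z^2$.

Suppose it is. Then $G'$ has two ends. By theorems \ref{EH} and \ref{Normal}, the largest finite normal subgroup of $G'$ is trivial. So $G'$ is infinite cyclic or infinite dihedral, and has a characteristic subgroup $J$ of index $2$. The group $G/J$ is a central extension of $\Z$ by a group of order $2$, and so is abelian. This is impossible, since $J$ does not contain $G'$.
\end{proof}

\end{document}
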